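\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{\large\bf SHARP CONDITIONS FOR POSTERIOR PROPRIETY IN\\ EXTREME VALUE REGRESSION USING REFERENCE PRIORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
\noindent{\it Abstract:}
Northrop and Attalides showed that uniform priors give a proper posterior for a random sample of three distinct generalized Pareto (GP) observations, or four distinct generalized extreme value (GEV) observations. We allow the location, log-scale and shape to depend linearly on covariates, with $p$, $q$ and $s$ coefficients respectively ($p=0$ in the GP case). For designs in general position, uniform priors on all the coefficients give a proper posterior for almost every sample if and only if the sample size is at least $p+q+2s$. For arbitrary designs we give a sufficient rank condition, and show that no rank condition is both necessary and sufficient. When the shape is constant we characterize almost sure propriety for every design and every prior on the shape. For GP scale regression and GEV location regression we give a characterization for every sample, including samples with ties.
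\end{quotation}

\section{Introduction}

The GP and GEV distributions are the standard models for excesses of a threshold and for block maxima. Both are distributions of
\begin{equation}
Y=\mu+\sigma h_\xi(G),\qquad h_\xi(u)=(\e^{\xi u}-1)/\xi,\quad h_0(u)=u, \label{rep}
\end{equation}
where $\sigma>0$ and $\xi\in\R$. In the GP case $\mu=0$ and $G$ has density $g(u)=\e^{-u}$, $u>0$. In the GEV case $G$ has density $g(u)=\exp(-u-\e^{-u})$. For $\xi\ne0$ put $\phi=\mu-\sigma/\xi$. The density of $Y$ is then
\begin{equation}
\frac{g(u)}{\sigma\e^{\xi u}}=\frac{g(u)}{\xi(y-\phi)},\qquad u=\frac1\xi\log\frac{\xi(y-\phi)}{\sigma},\qquad \xi(y-\phi)>0. \label{dens}
\end{equation}

Priors obtained from formal rules, which we call reference priors, are usually improper for these models, so the existence of the posterior has to be proved. Castellanos and Cabras (2007) did this for the GP Jeffreys prior. Northrop and Attalides (2016) studied priors $\pi(\xi)/\sigma$ for random samples of $n$ distinct values. They proved that a proper $\pi$ suffices if $n\ge1$ (GP) or $n\ge2$ (GEV), and that a constant $\pi$ suffices if $n\ge3$ (GP) or $n\ge4$ (GEV). They also proved that the maximal data information (MDI) priors and a GEV Jeffreys prior fail for every $n$. Subsequently Zhang and Shaby (2023) examined propriety under the reference priors for the GEV distribution that depend on an ordering of the parameters. Zhang and Shaby (2021) obtained asymptotic posterior normality when $\xi>-1/2$ and $\pi$ is regularly varying. Moins et al.\ (2023) proved propriety for Jeffreys and penalized complexity priors in the Poisson process model.

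These results concern identically distributed observations, whereas in applications the parameters often depend on covariates (Davison and Smith, 1990; Coles, 2001, chapter 6). Cabras et al.\ (2011) proposed a default prior for GP regression, and Roy and Dey (2014) gave sufficient conditions for propriety in a GEV regression model for survival data. Northrop and Attalides (2016) conjectured that the conditions which Roy and Dey place on the prior for $(\sigma,\xi)$ can be weakened.

We allow covariates in all the parameters and place no bound on the shape. Our main result, theorem \ref{th:sharp}, identifies the sample sizes three and four as instances of an exact threshold $p+q+2s$. Two ideas come from the work of Fern\'andez and Steel (1999) on Student-$t$ regression: exactly fitted subsamples can destroy the posterior, and it is useful to consider the probability of a small set of samples in place of the density at one sample.

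Section 2 defines the models and priors. Section 3 treats the general model and section 4 treats models with a constant shape. Section 5 discusses censoring, ties and what remains open. The proofs are in the appendix.

\section{Reference priors for extreme value regression}

Let $Y_1,\ldots,Y_n$ be independent variables of the form (\ref{rep}), either all GP or all GEV, with
\[
\mu_i=x_i'\beta,\qquad \log\sigma_i=z_i'\gamma,\qquad \xi_i=w_i'\alpha .
\]
The design matrices $X$, $Z$ and $W$ have full column ranks $p$, $q$ and $s$, and the first column of each consists of ones. The number of parameters is $d=p+q+s$. We write $X_A$ for the submatrix of rows indexed by $A$. A {\it basis} of $X$ is a set of $p$ linearly independent rows, and an observation has {\it leverage one} if it belongs to every basis of $X$. In the GP case we set $p=0$ and omit integrals over $\beta$. The only basis of $X$ is then empty, and every non-empty set of rows of $X$ counts as dependent.

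We consider priors
\begin{equation}
\pi(\beta,\gamma,\alpha)\propto\pi(\alpha), \label{prior}
\end{equation}
where $\pi\ge0$ is measurable and not almost everywhere zero. Without covariates these are the priors $\pi(\xi)/\sigma$. If $L$ is the likelihood and
\[
M(\alpha;y)=\iint L(\beta,\gamma,\alpha;y)\dd\beta\dd\gamma,
\]
then the posterior is proper when $\int\pi(\alpha)M(\alpha;y)\dd\alpha<\infty$. ``Almost every sample'' refers to Lebesgue measure on $(0,\infty)^n$ in the GP case and on $\R^n$ in the GEV case. Equivalently, it means with probability one under every value of the parameters.

We shall need the following condition on the location and scale designs.
\begin{enumerate}
\item[(S)] For every $\gamma\neq0$, either $z_i'\gamma>0$ for some observation that does not have leverage one, or the rows $x_i$ for which $z_i'\gamma<0$ are linearly dependent.
\end{enumerate}
If $\gamma$ violates (S), then the non-zero entries of $Z\gamma$ lie within a single basis of $X$. Hence (S) holds whenever $Z$ still has rank $q$ after any $p$ rows are deleted. In particular it always holds in the GP case.

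The design is in {\it general position} if any $p$ rows of $X$ are linearly independent, and likewise any $q$ rows of $Z$ and any $s$ rows of $W$. Random samples have this property, as do polynomial trends observed at distinct times.

We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the design and the sample but not on the parameters. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Models with covariates in the shape}

\subsection{Prior densities}

Our main interest is in the {\it uniform prior}, which is (\ref{prior}) with $\pi(\alpha)=1$. It is the limit of independent normal priors on all the regression coefficients as their variances increase. We begin with a result for general $\pi$.

\subsection{Results}

\begin{thm}\label{th:general}
If {\rm(S)} fails, then the posterior is improper for every prior (\ref{prior}) and every sample. If {\rm(S)} holds and
\begin{equation}
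\int_{\R^s}\frac{(1+|\alpha|)^{d-1}}{\prod_{i=1}^n(1+|w_i'\alpha|)}\,\pi(\alpha)\dd\alpha<\infty, \label{suff}
\end{equation}
then the posterior is proper for almost every sample.
\end{thm}

\begin{cor}[to theorem \ref{th:general}]
Suppose that every non-zero vector in the column space of $W$ has more than $d$ non-zero entries; that is, $W$ still has rank $s$ after any $d$ rows are deleted. Then the uniform prior gives a proper posterior for almost every sample if and only if {\rm(S)} holds.
\end{cor}

The next theorem shows that the condition on $W$ is exact for every design in general position. It also determines which posterior moments of $\alpha$ exist.

\begin{thm}\label{th:sharp}
For a design in general position, the uniform prior gives a proper posterior for almost every sample if and only if
\[
n\ge p+q+2s .
\]
More generally, for $\kappa\ge0$, the integral $\int(1+|\alpha|)^\kappa M(\alpha;y)\dd\alpha$ is finite for almost every sample if and only if $n>p+q+2s-1+\kappa$.
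\end{thm}

For example, a GEV model with linear trends in all three parameters has six coefficients and needs eight observations. Informally, the shape coefficients count twice for the following reason. When the $\xi_i$ are of order $-t$, with $t$ large, each observation contributes a factor $1/t$ unless it lies very close to its end point $\phi_i$. The parameters can move $d-1$ end points onto the data while $t$ remains free, and the volume element for $\alpha$ is $t^{s-1}\dd t$. This leads to the integral $\int^\infty t^{s-1}t^{d-1-n}\dd t$.

One might hope to extend theorem \ref{th:sharp} to a necessary and sufficient rank condition for arbitrary designs. This is impossible.

\begin{thm}\label{th:norank}
There are two GP models with $n=8$, $q=3$, $s=2$ and the same $W$, in which corresponding sets of rows of $Z$ have equal ranks, such that the uniform prior gives a proper posterior for almost every sample in the first model and for no sample in the second.
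\end{thm}

\section{Models with a constant shape}

\subsection{Prior densities}

Now let $s=1$, so that $\alpha=\xi$, and let $\pi(\xi)$ be arbitrary. Besides the uniform prior this covers truncated priors and the shape components of the MDI and Jeffreys priors.

\subsection{Results}

\begin{thm}\label{th:const}
Let $s=1$ and let $X$ and $Z$ be arbitrary. If {\rm(S)} holds and
\begin{equation}
\int_{-\infty}^\infty \pi(\xi)(1+|\xi|)^{p+q-n}\dd\xi<\infty, \label{iff}
\end{equation}
then the posterior is proper for almost every sample. Otherwise it is improper for every sample.
\end{thm}

Thus a prior that grows faster than every power of $|\xi|$ in one tail, as the MDI priors do, fails for every design.

We can remove the qualification ``almost every'' for the GP model and for the GEV model with $q=1$. In the latter model a sample with $y=X\beta_0$ has $M=\infty$, because the substitution $\beta=\beta_0+\sigma b$ produces the factor $\int_0^\infty\sigma^{p-n-1}\dd\sigma$. For all other samples define the polyhedra
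\[
P_+=\{b:Xb\le y\},\quad P_-=\{b:Xb\ge y\}\quad\mbox{(GEV)},\qquad
P_-=\{b:Zb\ge\log y\}\quad\mbox{(GP)}.
\]
Each has interior points, because of the intercept, and has a vertex, because the design has full rank. For a non-empty proper face $F$, let $n_F$ be the number of the $n$ inequalities that are equalities throughout $F$, and let $k_F=n_F-\codim F\ge0$. Put
\[
\xi_-=-\min_{F\subset P_-}\frac{n_F}{k_F},\qquad \xi_+=\min_{F\subset P_+}\frac{n-n_F}{k_F}.
\]
A ratio with $k_F=0$ is read as $\infty$, and $\xi_+=\infty$ in the GP case. If $\xi_-$ is finite, let $\nu$ be the greatest number of faces in a strictly nested sequence all of which attain the first minimum.

\begin{thm}\label{th:every}
Let $s=1$. Consider any sample in the GP model, or any sample $y\notin\col(X)$ in the GEV model with $q=1$. Then $M(\xi;y)=\infty$ for $\xi\notin(\xi_-,\xi_+)$, and
\begin{equation}
M(\xi;y)\asymp\frac{(1+|\xi|)^{p+q-n}}{(1-\xi/\xi_-)^{\nu}\,(1-\xi/\xi_+)},\qquad \xi_-<\xi<\xi_+, \label{order}
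\end{equation}
where a factor involving an infinite $\xi_\pm$ is omitted. Hence the posterior is proper if and only if $\pi$ vanishes almost everywhere outside $(\xi_-,\xi_+)$ and the right side of (\ref{order}) is integrable against $\pi$ on that interval.
\end{thm}

For a random sample the polyhedra are half-lines. If the largest value occurs $n_{\max}$ times and the smallest occurs $n_{\min}$ times, then $\xi_-=-n_{\max}/(n_{\max}-1)$, $\nu=1$ and, in the GEV case, $\xi_+=(n-n_{\min})/(n_{\min}-1)$. This gives the following.

\begin{cor}[to theorem \ref{th:every}]
For a GP random sample the uniform prior gives a proper posterior if and only if $n\ge3$ and the largest value is not tied. For a GEV random sample it does so if and only if $n\ge4$ and neither the largest nor the smallest value is tied.
\end{cor}

\section{Discussion}

Theorem \ref{th:every} shows that the priors which Northrop and Attalides (2016) justified for random samples may also be used in GEV location regression, which is the direction of their conjecture. Censoring causes no difficulty, because a censored observation multiplies the likelihood by a probability. Suppose that the uncensored observations have a design of rank $p$ and that no $p+1$ of them lie on one regression hyperplane. Then $p+1$ uncensored observations suffice for any proper $\pi(\xi)$, and $p+3$ suffice for the uniform prior. The same is true of any prior bounded by a multiple of one of these.

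The exceptional samples matter when data are rounded. One tie at the maximum of a random sample makes the posterior under the uniform prior improper, however large the sample is. Truncation to $\xi\ge-1$ removes this problem, since $\xi_-<-1$ always. It does not remove the problem caused by a tie at the minimum of a GEV sample, so the assumption of distinct values is needed even for the truncated MDI prior.

When $s\ge2$ and the design is not in general position, our condition on $W$ is sufficient but not necessary. For instance, if each of several groups has its own three GEV parameters, then the posterior factorizes and four observations per group suffice. We have not found an exact criterion for all such designs. By theorem \ref{th:norank} it must involve more than ranks. We have also not described the exceptional samples outside the models of theorem \ref{th:every}.

\section{Appendix}

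We write $f_\xi$ for the density of $h_\xi(G)$. In both models $g(u)\le\e^{-|u|}$.

\subsection{Three lemmas}

The first lemma is a version of the sector coordinates used for Feynman integrals (Hepp, 1966). Let $P\subset\R^m$ be a polyhedron with interior points and a vertex. A {\it flag} is a sequence of faces $F_0\subset\cdots\subset F_m=P$ with $\dim F_j=j$. Choose $b_j$ in the relative interior of $F_j$, and parameterize the simplex with vertices $b_0,\ldots,b_m$ by
\[
b=b_0+\sum_{j=1}^m t_0\cdots t_{j-1}(b_j-b_{j-1}),\qquad 0<t_0,\ldots,t_{m-1}<1 .
\]

\begin{lem}\label{lem:flag}
On this simplex ${\rm d}b$ is a constant multiple of $\prod_{j<m} t_j^{\codim F_j-1}\dd t_j$. If $r$ is affine, non-negative on $P$ and not identically zero, then $r(b)\asymp\prod_{j:\,r=0\text{ on }F_j}t_j$.
\end{lem}

\begin{proof}
The first statement follows from a triangular Jacobian. For the second, let $F_j$ be the first face on which $r$ does not vanish identically. Then $r(b_i)=0$ for $i<j$ and $r(b_i)>0$ for $i\ge j$. The barycentric coordinates of $b$ belonging to $b_j,\ldots,b_m$ sum to $t_0\cdots t_{j-1}$.
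\end{proof}

Suppose that $P$ is defined by $r_1,\ldots,r_n\ge0$. At least $\codim F$ of the $r_i$ vanish on a face $F$, so $\prod_i r_i^{-1}\dd b\gtrsim\prod_j t_j^{-1}\dd t_j$. Restricting each $t_j$ to $(\e^{-T/m},1)$ gives a set $E_T\subset P$ such that, uniformly in $T>0$,
\begin{equation}
\e^{-T}\lesssim r_i\lesssim1\ \mbox{ on }E_T,\qquad \int_{E_T}\prod_{i=1}^n r_i^{-1}\dd b\gtrsim T^m . \label{ET}
\end{equation}

The second lemma is a weak form of the Tur\'an--Nazarov inequality (Nazarov, 1993), for which we include a proof. Let $\zeta$ range over the distinct rows of $Z$. Cubes in $\R^q$ will refer to fixed orthonormal coordinates in which these rows have distinct first coordinates $\lambda_\zeta$.

\begin{lem}\label{lem:exp}
If some term of a real sum $\sum_\zeta c_\zeta\e^{\zeta'\gamma}$ has modulus at least $\Lambda$ at a point of a unit cube $U$, then
$\vol\{\gamma\in U:|\sum_\zeta c_\zeta\e^{\zeta'\gamma}|\le1\}\lesssim\Lambda^{-1/n}$, uniformly in $\Lambda>0$, $U$ and the coefficients.
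\end{lem}

\begin{proof}
Each term varies by a bounded factor on $U$. By integrating first along the first coordinate, it is enough to show that $\{t\in[0,1]:|\psi(t)|\le\eta\}$ has measure $\lesssim\eta^{1/n}$ when $\psi(t)=\sum c_\zeta\e^{\lambda_\zeta t}$ and $\max|c_\zeta|=1$.

The Vandermonde matrix of the $\lambda_\zeta$ is invertible, so $\max_{r<n}|\psi^{(r)}(t)|\gtrsim1$ on $[0,1]$. The derivatives of order at most $n$ are uniformly bounded. Hence $[0,1]$ splits into a bounded number of intervals, on each of which $|\psi^{(r)}|\gtrsim1$ for a single $r<n$. If $\{|\psi|\le\eta\}$ has measure $\ell>0$ in such an interval, it contains $r+1$ points that are at least $\ell/(r+1)$ apart. The divided difference of $\psi$ at these points is a value of $\psi^{(r)}/r!$, and its modulus is $\lesssim\eta\ell^{-r}$. Therefore $\ell^n\le\ell^r\lesssim\eta$.
\end{proof}

The third lemma bounds the set of parameters for which many end points are close to the data. For $A\subset\{1,\ldots,n\}$ put $k_A=|A|-\rank X_A$ and $j_A=k_A-s+1$. Given $y^0\in\R^n$, $\delta>0$ and $\alpha$ with $\xi_i\neq0$ for $i\in A$, define
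\[
\Gamma_A(\alpha)=\{\gamma:\mbox{ there is a $\beta$ with }|\phi_i-y_i^0|\le2\delta\mbox{ for all }i\in A\}.
\]

\begin{lem}\label{lem:vol}
For every $y^0$ outside a closed null set there is a $\delta>0$ such that the following hold for all $A$.
\begin{enumerate}
\item[(a)] If $k_A\ge1$, then no $\beta$ satisfies $|x_i'\beta-y_i^0|\le2\delta$ for all $i\in A$.
\item[(b)] If $j_A>q$, then $\Gamma_A(\alpha)$ is empty. Otherwise $\vol\{\gamma\in\Gamma_A(\alpha):|\gamma|\le T\}\lesssim T^{q-j_A}$, uniformly in $\alpha$ and $T\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the theorem of Wilkie (1996) that the real field with the exponential function is o-minimal. For sets definable in this structure, dimension is not increased by a definable map or by taking the closure, and a subset of $\R^k$ of dimension less than $k$ is a finite union of non-open cells, and so is null (van den Dries, 1998, chapters 3 and 4).

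For $k_A\ge1$ choose a $k_A\times|A|$ matrix $V_A$ with kernel $\col(X_A)$, and denote its columns by $v_i$, $i\in A$. Call $H\subset A$ {\it deficient} if it is empty or $\rank Z_H<j_A$. For deficient $H$ let $S_{A,H}\subset\R^{k_A}$ be the closure of the set of values of
\[
-\sum_{i\in H}v_i\,\e^{z_i'\gamma}/(w_i'\alpha)
\]
as $\gamma$ and $\alpha$ vary. Thus $S_{A,\emptyset}=\{0\}$. The sum depends on $\gamma$ only through $Z_H\gamma$. It is unchanged if we multiply $\alpha$ by $t>0$ and add $\log t$ to the intercept in $\gamma$, so we may take $|\alpha|=1$. For non-empty deficient $H$ it follows that $\dim S_{A,H}\le\rank Z_H+s-1<k_A$. Since $V_A$ is surjective, the samples with $V_Ay_A\in S_{A,H}$ for some such pair $(A,H)$ form a closed null set.

Let $y^0$ be outside this set. Choose $\epsilon>0$ smaller than all the distances from $V_Ay_A^0$ to $S_{A,H}$, and choose $\delta$ so that $|V_Ax|\le\epsilon/2$ whenever $\max|x_i|\le2\delta$. Taking $H=\emptyset$ gives (a).

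Part (b) is trivial if $j_A\le0$, so let $j=j_A\ge1$. Fix $\alpha$ and collect equal rows of $Z$ to write
\[
\Phi(\gamma):=V_A\phi_A=-\sum_{i\in A}v_i\e^{z_i'\gamma}/\xi_i=\sum_\zeta b_\zeta\e^{\zeta'\gamma},
\]
with vector coefficients $b_\zeta$. On $\Gamma_A(\alpha)$ we have $|\Phi-V_Ay_A^0|\le\epsilon/2$. Call a term of the last sum {\it large} if its norm is at least $\epsilon'=\epsilon/(3n)$. The large terms sum to a point within $5\epsilon/6$ of $V_Ay^0_A$, so the observations contributing to them do not form a deficient set. Hence, at each point of $\Gamma_A(\alpha)$, there are $j$ large terms with linearly independent $\zeta$. In particular $\Gamma_A(\alpha)$ is empty if $j>q$.

For $m=1,2,\ldots$ let $\Gamma^m$ be the part of $\Gamma_A(\alpha)\cap\{|\gamma|\le T\}$ on which the greatest norm of a term lies in $[\epsilon'\e^{m-1},\epsilon'\e^m)$. At each point of $\Gamma^m$ there are $j$ independent rows $\zeta$ with
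\[
0\le\zeta'\gamma+\log(|b_\zeta|/\epsilon')<m .
\]
There are finitely many choices of these rows, so $\Gamma^m$ meets $\lesssim m^jT^{q-j}$ cubes of the unit grid. In each such cube some coordinate of $\Phi$ has a term of modulus $\gtrsim\e^m$, whereas $|\Phi|\lesssim1$ on $\Gamma_A(\alpha)$. By lemma \ref{lem:exp}, $\vol\Gamma^m\lesssim m^j\e^{-m/n}T^{q-j}$. Summing over $m$ gives (b).
\end{proof}

\subsection{Proof of theorem \ref{th:general} and its corollary}

\noindent{\bf Proof that (S) is necessary.}
Only the GEV case arises. Let $\gamma^*\neq0$ violate (S), and let $B$ be a basis of $X$ containing all the observations with $z_i'\gamma^*\ne0$. For $j\notin B$ write $x_j=\sum_{i\in B}c_{ji}x_i$. Here $c_{ji}=0$ if $i$ has leverage one. The change of variables $\varepsilon_i=(y_i-x_i'\beta)/\sigma_i$, $i\in B$, gives
\[
\int L\dd\beta=\frac1{|\det X_B|}\int\prod_{j\notin B}\frac1{\sigma_j}
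f_{\xi_j}\!\left(\frac{y_j-\sum_{i\in B}c_{ji}(y_i-\sigma_i\varepsilon_i)}{\sigma_j}\right)\prod_{i\in B}f_{\xi_i}(\varepsilon_i)\dd\varepsilon_i .
\]
Fix $\alpha$ and take $\gamma=\gamma^0+t\gamma^*$, where $t>0$ and $\gamma^0$ lies in a fixed unit ball centred at a point with a large intercept. For $j\notin B$ the scale $\sigma_j$ does not depend on $t$, and the $\sigma_i$ with some $c_{ji}\neq0$ do not increase with $t$. So, for all sufficiently small $\varepsilon_i$, every density in the integrand is evaluated near $0$, uniformly in $t$. Each $f_{\xi_i}$ is continuous and positive at $0$. Thus $\int L\dd\beta$ is bounded away from zero on a set of $\gamma$ of infinite volume, and $M(\alpha;y)=\infty$.

\medskip
\noindent{\bf Proof that (S) and (\ref{suff}) are sufficient.}
Put $R_i=1+|\xi_i|$ and $R=\max_iR_i\asymp1+|\alpha|$. Take $y^0$ and $\delta$ as in lemma \ref{lem:vol}, and let $K$ be the product of the intervals $K_i=[y_i^0-\delta,y_i^0+\delta]$. We shall prove that
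\begin{equation}
\int_KM(\alpha;y)\dd y\lesssim R^{d-1}\prod_{i=1}^nR_i^{-1}. \label{key}
\end{equation}
Countably many such cubes cover almost every sample, so the result will follow from Tonelli's theorem.

The left side of (\ref{key}) is $\int Q(\gamma)\dd\gamma$, where $Q(\gamma)=\int \Pr(Y\in K)\dd\beta$. Define $\widetilde\Pr$ and $\tilde Q$ in the same way, but with the $G_i$ having density $\tilde g(u)=\e^{-|u|/2}/4$. For any basis $B$ of $X$, and for either density,
\begin{equation}
\int\prod_{i\in B}\Pr(Y_i\in K_i)\dd\beta=(2\delta)^p/|\det X_B| . \label{basis}
\end{equation}

By (S) and compactness of the unit sphere, there is a $c>0$ such that each $\gamma\neq0$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] the rows $x_i$ with $z_i'\gamma<-c|\gamma|$ are dependent;
\item[(ii)] $z_i'\gamma>c|\gamma|$ for some $i$ that does not have leverage one.
\end{enumerate}
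We claim that
\begin{equation}
Q(\gamma)\lesssim\e^{-c|\gamma|/(4R)}\tilde Q(\gamma)+\e^{-c|\gamma|/2}\,1\{|\gamma|>R\}. \label{tail}
\end{equation}
Choose $C\ge1$ with $\e^{-cC/2}<\delta$. For $|\gamma|\le CR$ the claim follows from $g\le4\tilde g$. For $|\gamma|>CR$, let $E$ be the event $\max_i|G_i|\ge c|\gamma|/(2R)$. Since $g(u)\le4\e^{-|u|/2}\tilde g(u)$, the contribution of $E$ to $Q$ is bounded by a multiple of the first term in (\ref{tail}). Outside $E$ we have $\e^{R|G_i|}<\e^{c|\gamma|/2}$ for all $i$, and we consider the two cases separately.

In case (i), the inequality $|h_\xi(u)|\le\e^{(1+|\xi|)|u|}$ gives $|Y_i-\mu_i|\le\e^{-c|\gamma|/2}<\delta$ on a dependent set of rows. By lemma \ref{lem:vol}(a) this excludes $Y\in K$. In case (ii) we have $\sigma_i\e^{\xi_iG_i}\ge\e^{c|\gamma|/2}$, so the first expression in (\ref{dens}), which also holds for $\xi=0$, gives
\[
\Pr\{Y_i\in K_i,\ |G_i|<c|\gamma|/(2R)\}\le2\delta\e^{-c|\gamma|/2}
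\]
for every $\beta$. Applying (\ref{basis}) to a basis that omits $i$ gives the second term of (\ref{tail}). This proves the claim. The integral of that second term over $\gamma$ is $\lesssim R^{-n}$, which is at most the right side of (\ref{key}).

To bound $\tilde Q$, divide the range of $\beta$ according to the set
$A=\{i:\xi_i\ne0,\ |\phi_i-y_i^0|\le2\delta\}$.
A given $A$ can occur only if $\gamma\in\Gamma_A(\alpha)$. If $i\notin A$ and $\xi_i\neq0$, then $|y-\phi_i|>\delta$ on $K_i$, and (\ref{dens}) gives $\widetilde\Pr(Y_i\in K_i)\le1/(2|\xi_i|)$. Hence $\widetilde\Pr(Y_i\in K_i)\le2/R_i$ for every $i\notin A$. Extend a maximal independent set of rows of $X_A$ to a basis $B$, and let $N_A$ be the complement of $A\cup B$. Then $|N_A|=n-p-k_A$, and (\ref{basis}) gives
\[
\tilde Q(\gamma)\lesssim\sum_A1\{\gamma\in\Gamma_A(\alpha)\}\prod_{i\in N_A}R_i^{-1},
\]
where the sum is over sets on which no $\xi_i$ vanishes. By lemma \ref{lem:vol}(b) only sets with $j_A\le q$ contribute, and
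\[
\int_{\Gamma_A(\alpha)}\e^{-c|\gamma|/(4R)}\dd\gamma\lesssim\sum_{m\ge1}\e^{-c(m-1)/4}(mR)^{q-j_A}\lesssim R^{q-j_A}.
\]
Finally $q-j_A=d-1-(n-|N_A|)$ and $R_i\le R$, so
$R^{q-j_A}\prod_{i\in N_A}R_i^{-1}\le R^{d-1}\prod_{i=1}^nR_i^{-1}$. This proves (\ref{key}).

\medskip
\noindent{\bf Proof of the corollary.}
Given $\alpha$, delete the $d$ rows of $W$ with the largest $|\xi_i|$. The remaining rows contain a basis $B$ of $W$, and $\max_{i\in B}R_i\asymp R$. Each deleted row therefore has $R_i\asymp R$, and
\[
R^{d-1}\prod_{i=1}^nR_i^{-1}\lesssim R^{-1}\prod_{i\in B}R_i^{-1}\le\prod_{i\in B}R_i^{-1-1/s}.
\]
For each of the finitely many $B$ the last function is integrable in the coordinates $\xi_i$, $i\in B$. \qed

\subsection{Proof of theorem \ref{th:sharp}}

\noindent{\bf Sufficiency.}
Let $\epsilon=n-(p+q+2s-1+\kappa)>0$. Since $n\ge p+q$, general position implies (S). Let $B$ consist of the $s$ rows of $W$ with the smallest $|\xi_i|$. These form a basis, so $R_i\asymp R$ for $i\notin B$. Thus $R^\kappa$ times the right side of (\ref{key}) is $\lesssim\prod_{i\in B}R_i^{-1-\epsilon/s}$, which is integrable.

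\medskip
\noindent{\bf Necessity.}
For $s=1$ this follows from theorem \ref{th:const}, whose proof does not use the present theorem. Let $s\ge2$ and $D=d-1$. We may assume that $n\ge D$. Indeed, if the posterior were proper for almost every sample for some $n<D$, we could append rows, keeping the design in general position, until $n=D$. By Tonelli's theorem the posterior would remain proper for almost every sample.

Write $\alpha=-t(1,\omega')'$, with $t>0$ and $\omega\in\R^{s-1}$, and $\gamma=\tilde\gamma+(\log t,0,\ldots,0)'$. With $\psi=(\beta,\tilde\gamma,\omega)\in\R^D$ the prior measure is $t^{s-1}\dd t\dd\psi$. Let $W^*$ be $W$ without its first column, and put $\eta_i=1+(W^*\omega)_i$. Then
\[
\xi_i=-t\eta_i,\qquad \phi_i=x_i'\beta+\tau_i,\qquad \tau_i=\e^{z_i'\tilde\gamma}/\eta_i ,
\]
so the end points do not depend on $t$. Up to sign, the Jacobian of $\psi\mapsto(\phi_1,\ldots,\phi_D)$ is
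\[
\Delta=\det\left[\,X,\ \diag(\tau_i)Z,\ \diag(\tau_i/\eta_i)W^*\,\right].
\]
Here, and in the next three paragraphs, the matrices are restricted to their first $D$ rows. We show that $\Delta$ is not identically zero.

Suppose that $q\ge2$. Expansion along the columns of $X$ gives
\[
\Delta=\sum_{|J|=q+s-1}\pm\det X_{J^c}\,\Delta_J(\omega)\prod_{i\in J}\tau_i,\qquad
\Delta_J=\det[\,Z_J,\ \diag(1/\eta_i)W^*_J\,].
\]
Since $W_J$ has rank $s$, there is an $S\subset J$ of size $s-1$ with $W_S^*$ invertible. There is then an $\omega$ at which $\eta_i=0$ for all $i\in S$, and by general position no other $\eta_i$ vanishes there. As we approach this point, $\Delta_J\prod_{i\in S}\eta_i\to\pm\det W^*_S\det Z_{J\setminus S}\ne0$. Each $\Delta_J$ is therefore a non-zero rational function, and we can fix $\omega$ so that no $\eta_i$ or $\Delta_J$ vanishes. The rows $z_i$ are distinct, so we can let $\tilde\gamma\to\infty$ along a ray on which the $z_i'\tilde\gamma$ are distinct. The term in which $J$ indexes the largest of these then dominates all the others. Its coefficient is non-zero, so $\Delta\not\equiv0$.

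Suppose that $q=1$, so that $D=p+s$. A column operation gives $\Delta=\e^{s\tilde\gamma}\det[X,\diag(\eta_i^{-2})W]$. Let $V$ be an $s\times D$ matrix with kernel $\col(X)$ and columns $v_i$. Any $s$ of these columns are independent, because no non-zero vector of $\col(X)$ has $p$ zero entries (if $p=0$, $V$ is invertible). The rational map
\[
\Psi(a)=\sum_{i=1}^Dv_i/(w_i'a),\qquad a\in\R^s,
\]
has derivative $-V\diag\{(w_i'a)^{-2}\}W$. If $\Delta\equiv0$, then by homogeneity the Jacobian of $\Psi$ vanishes identically. The components of $\Psi$ are then algebraically dependent, so some irreducible polynomial vanishes on the image of $\Psi$.

For $|S|=s-1$ choose $a^S\ne0$ with $W_Sa^S=0$; then $w_i'a^S\neq0$ for $i\notin S$. As $\lambda\to\infty$, $\Psi(a+\lambda a^S)\to\sum_{i\in S}v_i/(w_i'a)$. These limits are dense in the hyperplane spanned by $v_i$, $i\in S$, so the polynomial is divisible by the linear form defining that hyperplane. Since $s\ge2$, there are at least two distinct such hyperplanes. This contradicts irreducibility, so again $\Delta\not\equiv0$.

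The function $\Delta\prod_{i\le D}\eta_i^2$ is analytic on $\R^D$. Hence there is a point $\psi^0$ at which $\Delta\ne0$ and $\eta_1,\ldots,\eta_n>0$. For a small $\epsilon>0$, consider the open set of samples with
\[
|y_i-\phi_i(\psi^0)|<\epsilon\quad(i\le D),\qquad |y_i-\phi_i(\psi^0)+\tau_i(\psi^0)/2|<\epsilon\quad(i>D).
\]
In the GP case these samples are positive. Put $\rho_i=\phi_i-y_i$. By the inverse function theorem, $(\rho_1,\ldots,\rho_D)\in(0,\epsilon)^D$ parameterizes a set of $\psi$ near $\psi^0$. On this set $|\Delta|$, $\eta_i$ and $\tau_i$ are $\asymp1$, $0<\rho_i<\tau_i$ for all $i$, and $\rho_i\asymp1$ for $i>D$.

For large $t$ restrict further to $\rho_i>\e^{-t}$, $i\le D$. The arguments of $g$ in (\ref{dens}) are then $u_i=\log(\tau_i/\rho_i)/(t\eta_i)$, which are positive and bounded. So $L\gtrsim t^{-n}\prod_{i\le D}\rho_i^{-1}$, and $\int L\dd\psi\gtrsim t^{D-n}$. Since $|\alpha|\ge t$, we obtain
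\[
\int(1+|\alpha|)^\kappa M(\alpha;y)\dd\alpha\gtrsim\int^\infty t^{\kappa+s-1+D-n}\dd t ,
\]
which diverges when $n\le p+q+2s-1+\kappa$. \qed

\subsection{Proof of theorem \ref{th:norank}}

Let observations $1,\ldots,6$ have shape $\xi$ and form three pairs with scales $\sigma_a,\sigma_b,\sigma_c$. Let observations 7 and 8 have shape $\tilde\xi$ and scales
\[
\sigma_7=\sigma_a^{\theta}\sigma_c^{1-\theta},\qquad\sigma_8=\sigma_b^{\theta}\sigma_c^{1-\theta},
\]
where $\theta\notin\{0,1\}$ is fixed. After a linear change of parameters both designs have an intercept. The five distinct rows of $Z$ are pairwise independent, and the only dependent triples correspond to $(\sigma_a,\sigma_c,\sigma_7)$ and $(\sigma_b,\sigma_c,\sigma_8)$. So the ranks do not depend on $\theta$.

First let $\theta=1/2$ and let $y_1,\ldots,y_6$ be distinct. For $0<\delta<1$, the probability that $Y_7,Y_8\in[\delta,1/\delta]$ is $\lesssim\tilde\xi^{-2}$ when $\tilde\xi\ge1$, by (\ref{dens}), and is zero when $\tilde\xi<-\sigma_7/\delta$. Its integral over $\tilde\xi$ is therefore $\lesssim1+\sigma_7\le1+\sigma_a+\sigma_c$.

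Consider one of the pairs, with values $y<\bar y$. Its likelihood has integral $\lesssim(1+|\xi|)^{-1}$ against ${\rm d}\sigma/\sigma$, by theorem \ref{th:every}, which is proved independently below. Its integral against ${\rm d}\sigma$ is
\[
\int_0^\infty f_\xi(yv)f_\xi(\bar yv)\dd v\le\frac1{\bar y-y},
\]
because $f_\xi(yv)\le(1+\xi yv)^{-1}\le \bar y/(\bar y-y)$ wherever $1+\xi \bar yv>0$. So the normalizing constant, integrated over $y_7,y_8\in[\delta,1/\delta]$, is $\lesssim\int(1+|\xi|)^{-2}\dd\xi<\infty$. The posterior is proper for almost every sample.

Now let $\theta=2$ and fix any sample. For large $t$ put $\tilde\xi=-t$ and $T=\log t$. Use $\log\sigma_7$, $\log\sigma_8$ and $\log\sigma_c$ as coordinates, and restrict to
\[
ty_i<\sigma_i<2ty_i\quad(i=7,8),\qquad-3T<\log\sigma_c<-2T,\qquad T<\xi<2T .
\]
Then $\log\sigma_a$ and $\log\sigma_b$ lie in $(-3T,0)$. Each of the first six densities has the form $\sigma^{1/\xi}(\sigma+\xi y)^{-1-1/\xi}$ and so is $\gtrsim1/T$. For $i=7,8$ the integral of the density over $\log\sigma_i$ is $2^{-1/t}/y_i$. The normalizing constant is therefore $\gtrsim\int^\infty(\log t)^{-4}\dd t=\infty$. \qed

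\subsection{Proof of theorem \ref{th:const}}

For $s=1$, condition (\ref{suff}) is (\ref{iff}). In view of theorem \ref{th:general}, it remains to show that, for every sample,
\begin{equation}
M(\xi;y)\gtrsim(1+|\xi|)^{p+q-n}. \label{lower}
\end{equation}
For $\xi$ in a compact interval, take a closed ball of values of $(\beta,\gamma)$ on which all the $|y_i-\mu_i|/\sigma_i$ are sufficiently small. The likelihood is continuous and positive on the resulting compact set, so $M\gtrsim1$. Now let $T=|\xi|$ be large.

In the GEV case put $r_i={\rm sign}(\xi)(y_i-x_i'\beta)$ and restrict $\beta$ to the set $E_T$ of (\ref{ET}). In the GP case with $\xi>0$ put $r_i=y_i$. Restrict $\gamma$ by $-3T<z_i'\gamma<-2T$ for all $i$. Because of the intercept, this set has volume $\gtrsim T^q$. We have $\xi(y_i-\phi_i)=Tr_i+\sigma_i\asymp Tr_i$. Also $u_i=\xi^{-1}\log(1+Tr_i/\sigma_i)$ is bounded and has the sign of $\xi$. So (\ref{dens}) gives $L\gtrsim T^{-n}\prod r_i^{-1}$, and (\ref{lower}) follows from (\ref{ET}).

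In the GP case with $\xi<0$, subtract $\log T$ from the intercept in $\gamma$ to obtain $b$, and put $r_i=z_i'b-\log y_i$ and $a=1/T$. Then
\begin{equation}
M(\xi;y)=\frac{|\xi|^{-n}}{y_1\cdots y_n}\int_{P_-}\prod_{i=1}^n\e^{-r_i}(1-\e^{-r_i})^{a-1}\dd b . \label{GPM}
\end{equation}
On $E_T$ the integrand is $\gtrsim\prod r_i^{-1}$, so (\ref{ET}) again gives (\ref{lower}). \qed

\subsection{Proof of theorem \ref{th:every}}

Put $\xi_0=1/(2n+3)$. Note that $\xi_-<-1$ and $\xi_+\ge1/n>\xi_0$.

\medskip
\noindent{\bf The range $|\xi|\le\xi_0$.}
If $x=h_\xi(u)$, then $1+|x|\lesssim\e^{2\xi_0|u|}$ and $f_\xi(x)\le\e^{-(1-\xi_0)|u|}$. So $f_\xi(x)\lesssim(1+|x|)^{-n-1}$. In the GP case this gives $L\lesssim\prod\e^{-|z_i'\gamma|}$, which is integrable. In the GEV case it gives
\[
M\lesssim\iint\sigma^{-n-1}(1+|y-X\beta|/\sigma)^{-n-1}\dd\sigma\dd\beta\lesssim\int|y-X\beta|^{-n}\dd\beta<\infty,
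\]
because $y\notin\col(X)$ and hence $n>p$. Together with (\ref{lower}), this shows that $M\asymp1$.

From now on $a=1/|\xi|\le1/\xi_0$. All exponents below are therefore bounded, and the constants are uniform in $\xi$.

\medskip
\noindent{\bf The GP case with $\xi\ge\xi_0$.}
With $r_i=\log\{\sigma_i/(\xi y_i)\}$, the $i$th density is
\[
(\xi y_i)^{-1}\e^{-r_i}(1+\e^{-r_i})^{-1-a}\le(\xi y_i)^{-1}\e^{-\min(a,1)|r_i|}.
\]
Using $q$ of the $r_i$ as coordinates gives $M\lesssim\xi^{q-n}$, which matches (\ref{lower}).

\medskip
\noindent{\bf The remaining cases.}
In the GP case with $\xi<0$ we use (\ref{GPM}). In the GEV case we integrate out the scale as Northrop and Attalides (2016) do. Absorb $-\sigma/\xi$ into the intercept, so that $\phi_i=x_i'b$, put $r_i=|y_i-x_i'b|$, and substitute $v=(\sigma/|\xi|)^{1/\xi}$. A gamma integral gives
\begin{equation}
M(\xi;y)=(n-1)!\,|\xi|^{1-n}\int_{P_\pm}\prod_{i=1}^nr_i^{-1-1/\xi}\Big(\sum_{i=1}^nr_i^{-1/\xi}\Big)^{-n}\dd b, \label{GEVM}
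\end{equation}
where $\pm$ is the sign of $\xi$.

Let $P\subset\R^m$ be the relevant polyhedron, so that $m=p$ (GEV) or $m=q$ (GP). Put $\rho_0=1/(1+\sum r_i)$ and $\rho_i=\rho_0r_i$. This projective map takes $P$ onto the part with $\rho_0>0$ of an $m$-dimensional polytope $\bar P$, and ${\rm d}b$ is a constant multiple of $\rho_0^{-m-1}$ times volume on $\bar P$. The faces of $\bar P$ are the {\it finite} faces, which correspond to faces of $P$, and the faces {\it at infinity}, on which $\rho_0=0$. For either kind let $n_F$ be the number of $\rho_1,\ldots,\rho_n$ that vanish on $F$. The barycentric subdivision of $\bar P$ has one simplex for each flag, and we apply lemma \ref{lem:flag} on each simplex.

In the GEV case the integrand of (\ref{GEVM}) is homogeneous of degree $-n$ in the $r_i$. On $\bar P$ it becomes a constant multiple of
\[
\rho_0^{n-p-1}\prod_{i\ge1}\rho_i^{-1-1/\xi}\Big(\sum_{i\ge1}\rho_i^{-1/\xi}\Big)^{-n}.
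\]
Since $y\notin\col(X)$, the functions $\rho_1,\ldots,\rho_n$ have no common zero on $\bar P$. So $n_F<n$ for every face, and the last factor is $\asymp1$ when $\xi<0$. When $\xi>0$ the last factor is $\asymp(\min_{i\ge1}\rho_i)^{an}\asymp\prod_{j:\,n_{F_j}>0}t_j^{an}$. Including the volume element, the integrand on a simplex is thus comparable to
\begin{equation}
\prod_{j=0}^{m-1}t_j^{\lambda(F_j)-1}\dd t_j, \label{mono}
\end{equation}
where, for a finite proper face,
\begin{equation}
\lambda(F)=an_F-k_F\quad(\xi<0),\qquad\lambda(F)=a(n-n_F)-k_F\quad(\xi>0). \label{lambda}
\end{equation}
For a face at infinity, let $I=\{i\ge1:\rho_i=0\mbox{ on }F\}$. Then $\codim F=1+\rank X_I$, so the part of $\lambda(F)$ that does not involve $a$ is $(n-|I|)-(p-\rank X_I)\ge0$. If $I$ is empty, then $\lambda(F)=n-p\ge1$. Otherwise the remaining part is $a|I|$ or $a(n-|I|)$. In all cases $\lambda(F)\ge\min(a,1)$.

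In the GP case, $\e^{-r}(1-\e^{-r})^{a-1}\lesssim r^{a-1}\e^{-r/2}$. Since $\sum r_i=1/\rho_0-1$, the integrand of (\ref{GPM}), transferred to $\bar P$, is $\lesssim\rho_0^{\,n}\prod_{i\ge1}\rho_i^{a-1}$. This gives an upper bound of the form (\ref{mono}), with (\ref{lambda}) for finite faces and $\lambda(F)\ge1$ for faces at infinity. If the flag starts at a finite vertex, then $\rho_0\asymp1$ and the $r_i$ are bounded on the simplex, so the bound is two-sided.

In both models, therefore, the integral is $\lesssim\sum_{\rm flags}\prod_{j<m}\lambda(F_j)^{-1}$ when all the $\lambda(F)$ are positive. It is also $\gtrsim$ each term of this sum whose flag starts at a finite vertex. Every nested sequence of finite faces extends to such a flag. Consequently the integral is infinite exactly when $\lambda(F)\le0$ for some finite face, which by (\ref{lambda}) means that $\xi\notin(\xi_-,\xi_+)$.

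If the relevant threshold $\xi_\pm$ is infinite, then $k_F=0$ for all finite faces, and $\lambda(F)\gtrsim a$ for every proper face. The integral is then $\lesssim|\xi|^m$, so $M\lesssim|\xi|^{p+q-n}$, which matches (\ref{lower}).

If the threshold is finite, then between $\pm\xi_0$ and $\xi_\pm$ we have $\lambda(F)\asymp|\xi-\xi_\pm|$ for the faces that attain the minimum defining $\xi_\pm$, and $\lambda(F)\asymp1$ for the others. So $M$ is comparable to $|\xi-\xi_\pm|^{-1}$ raised to the greatest number of minimizing faces in one flag. For $\xi_-$ this number is $\nu$. For $\xi_+$ it is one: passing to a proper subface increases $n_F$ and cannot decrease $k_F$, which is the number of active rows minus their rank, so it strictly decreases any finite ratio $(n-n_F)/k_F$. This proves (\ref{order}). \qed

\section*{References}
\begin{description}\small
\item Cabras, S., M.~E. Castellanos and D.~Gamerman (2011). A default Bayesian approach for regression on extremes. {\em Statist. Modelling} 11, 557--580.
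\item Castellanos, M.~E. and S.~Cabras (2007). A default Bayesian procedure for the generalized Pareto distribution. {\em J. Statist. Plan. Infer.} 137, 473--483.
\item Coles, S.~G. (2001). {\em An Introduction to Statistical Modeling of Extreme Values}. London: Springer.
\item Davison, A.~C. and R.~L. Smith (1990). Models for exceedances over high thresholds. {\em J. R. Statist. Soc. B} 52, 393--442.
\item Fern\'andez, C. and M.~F.~J. Steel (1999). Multivariate Student-$t$ regression models: pitfalls and inference. {\em Biometrika} 86, 153--167.
\item Hepp, K. (1966). Proof of the Bogoliubov--Parasiuk theorem on renormalization. {\em Comm. Math. Phys.} 2, 301--326.
\item Moins, T., J.~Arbel, S.~Girard and A.~Dutfoy (2023). Reparameterization of extreme value framework for improved Bayesian workflow. {\em Comput. Statist. Data Anal.} 187, 107807. arXiv:2210.05224.
\item Nazarov, F.~L. (1993). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. {\em Algebra i Analiz} 5(4), 3--66.
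\item Northrop, P.~J. and N.~Attalides (2016). Posterior propriety in Bayesian extreme value analyses using reference priors. {\em Statist. Sinica} 26, 721--743. arXiv:1505.04983.
\item Roy, V. and D.~K. Dey (2014). Propriety of posterior distributions arising in categorical and survival models under generalized extreme value distribution. {\em Statist. Sinica} 24, 699--722.
\item van den Dries, L. (1998). {\em Tame Topology and O-minimal Structures}. Cambridge University Press.
\item Wilkie, A.~J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. {\em J. Amer. Math. Soc.} 9, 1051--1094.
\item Zhang, L. and B.~A. Shaby (2021). Asymptotic posterior normality of the generalized extreme value distribution. arXiv:2103.05747.
\item Zhang, L. and B.~A. Shaby (2023). Reference priors for the generalized extreme value distribution. {\em Statist. Sinica} 33, 2185--2208.
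\end{description}

\end{document}
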